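\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\renewcommand{\SS}{\mathscr{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Smoothing and complexity of convex Markov chains]{Smoothing and computational complexity of Markov chains under nonlinear expectation}
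\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a continuous-time Markov chain with $d$ states under a convex expectation has a smoothing effect in time which does not depend on its generator. For a claim with values in $[0,1]$, the derivative of the price bound with respect to the maturity $t$ is at most $10d/t$ in modulus, and the order in $d$ is optimal. Together with a one-sided second-order estimate, this gives a fully polynomial approximation scheme for price bounds and for time-bounded reachability in continuous-time Markov decision processes. Its cost is polynomial in the \emph{logarithms} of the rates and of the maturity, and almost linear in the inverse accuracy $1/\ep$. We then prove that the dependence on $\ep$ cannot be made logarithmic unless $\mathrm P=\mathrm{PSPACE}$. Computing a prescribed number of digits is PSPACE-complete, already for two rate matrices of norm at most one and maturity one, and the worst-case model may change exponentially often. Under the exponential time hypothesis, a power of $1/\ep$ is necessary.

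\smallskip
\noindent\textit{Key words:} Nonlinear expectation, imprecise Markov chain, Markov decision process, regularizing effect, stiff ODE, PSPACE-completeness

\smallskip
\noindent\emph{AMS 2020 Subject Classification:} 60J27; 47H20; 90C40; 65L04; 68Q17
\end{abstract}

\maketitle

\section{Introduction and main results}

When the transition rates of a Markov chain are not known exactly, the expectation of a claim is replaced by a worst case over all plausible models. This leads to Markov chains under nonlinear expectations, which go back to Peng \cite{Peng}. For a finite state space, Nendel \cite{Nendel} characterized their generators in the convex case, the convex $Q$-operators $\QQ$. He showed that upper price bounds for European claims solve the ordinary differential equation $u'=\QQ u$, and he used this equation to compute them. The same equation governs imprecise continuous-time Markov chains, cf.\ \v{S}kulj \cite{Skulj} and Krak et al.\ \cite{Krak}. It is also the Bellman equation of a continuous-time Markov decision process with a terminal reward, cf.\ Miller \cite{Miller}.

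Without model uncertainty the solution is a matrix exponential. Repeated squaring computes it in time polynomial in the number of digits of the rates, of the maturity $t$ and of the accuracy $\ep$. Much work has gone into finding a substitute in the nonlinear case. If $\Lambda$ bounds the rates, the explicit Euler method is guaranteed to succeed with $O(\Lambda t+(\Lambda t)^2/\ep)$ steps, see \cite{Krak} and, for refinements, Erreygers and De Bock \cite{EDB}. The higher-order methods of Fearnley et al.\ \cite{FRSZ} use about $\Lambda t(\Lambda t/\ep)^{1/k}$ steps, where $k\leq4$. Buchholz and Schulz \cite{BS} and \v{S}kulj \cite{Skulj},\cite{Skulj2} look for intervals on which the worst-case rate matrix is constant. For finitely many models, Miller \cite{Miller} had shown that finitely many such intervals suffice. Majumdar et al.\ \cite{MSS} proved that the exact comparison of a time-bounded reachability probability with a threshold is decidable if Schanuel's conjecture holds. To our knowledge, all running time guarantees that cover arbitrary instances grow at least linearly in $\Lambda t$, and so are exponential in the length of the input. It also seems to have been unknown whether a polynomial dependence on $\log(1/\ep)$ is possible.

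In this paper we settle both points. Model uncertainty does not make large rates or long maturities expensive, but it does make high accuracy expensive. The positive result rests on a structural fact: the semigroup of a convex Markov chain satisfies the estimate that characterizes bounded analytic semigroups in the linear theory, with a constant that depends only on the number of states.

The state space is $\{1,\ldots,d\}$, and functions on it are vectors in $\R^d$. Inequalities, suprema and convexity are meant componentwise, and real numbers are identified with constant vectors. We write $\|\cdot\|_\infty$ for the maximum norm, $\|\cdot\|$ for the induced matrix norm, and $\osc u:=\max_iu_i-\min_iu_i$. A \emph{$Q$-matrix} is a matrix $q$ with nonnegative off-diagonal entries and vanishing row sums. It satisfies the \emph{positive maximum principle}: $(qu)_i\leq0$ whenever $u_i=\max_ju_j$.

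\begin{definition}
A \emph{convex $Q$-operator} is a map $\QQ\colon\R^d\to\R^d$ of the form
\begin{equation}\label{dual}
\QQ u=\sup_{q\in\PP}\,(qu+f_q),
\end{equation}
where $\PP$ is a set of $Q$-matrices, $f_q\leq0$ for all $q\in\PP$, and $f_q=0$ for some $q\in\PP$.
\end{definition}

We use the following parts of the main theorem of \cite{Nendel}. The convex $Q$-operators are exactly the convex maps that vanish on constants and satisfy the positive maximum principle. For such a map and $u_0\in\R^d$, the problem
\begin{equation}\label{ode}
u'(t)=\QQ u(t)\quad\text{for }t\geq0,\qquad u(0)=u_0,
\end{equation}
has a unique $C^1$-solution $u(t)=\SS(t)u_0$. The maps $\SS(t)$ form a semigroup, are monotone and preserve constants. The component $u_i(t)$ is the convex expectation of $u_0(X_t)$ for a convex Markov chain $X$ started at $i$.

In particular, $\min_iu_{0,i}\leq u(t)\leq\max_iu_{0,i}$. By \eqref{dual}, $\SS(t)$ commutes with the addition of constants. It is therefore nonexpansive, which yields
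\begin{equation}\label{speed}
\|u'(t)\|_\infty\leq\|\QQ u_0\|_\infty\quad\text{for all }t\geq0.
\end{equation}
For $\tau>0$, we denote by $J_\tau:=(I-\tau\QQ)^{-1}$ the implicit Euler step, which is well-defined by Lemma \ref{resolvent}. Our first main result replaces \eqref{speed} by estimates in which $\QQ$ does not appear.

\begin{theorem}\label{main}
Let $\QQ$ be a convex $Q$-operator on $\R^d$, $u_0\in\R^d$, $R:=\osc u_0$ and $u(t):=\SS(t)u_0$.
\begin{enumerate}
\item[(i)] For all $t>0$,
\[
\|\QQ\SS(t)u_0\|_\infty\leq\frac{10\,dR}{t}.
\]
\item[(ii)] The function $t\mapsto u(t)-800\,d^2R\log t$ is convex on $(0,\infty)$. That is, $u''(t)\geq-800\,d^2R/t^2$ in the sense of distributions.
\item[(iii)] Let $t>0$, $m,n\in\N$ and $\tau_j:=2^{-j}t/n$. Then
\[
\big\|\SS(t)u_0-J_{\tau_1}^nJ_{\tau_2}^n\cdots J_{\tau_m}^nu_0\big\|_\infty\leq2^{-m}t\,\|\QQ u_0\|_\infty+2000\,d^3R\,\frac mn.
\]
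\end{enumerate}
\end{theorem}

\begin{definition}
An instance of the \emph{pricing problem} consists of a finite family $(q,f_q)_{q\in\PP}$ as in \eqref{dual}, a claim $u_0\in[0,1]^d$, a maturity $t>0$ and an accuracy $\ep\in(0,1)$. All numbers, including $\ep$, are rational and written in binary, and $L$ denotes the total length of the instance. The task is to find a rational vector $v$ with $\|v-\SS(t)u_0\|_\infty\leq\ep$.

We call $\QQ$ \emph{elementary} if $\QQ u=\max\{q^0u,q^1u\}$ for two rational $Q$-matrices with positive off-diagonal entries and $\|q^0\|,\|q^1\|\leq1$.
\end{definition}

Since the supremum in \eqref{dual} is taken in each state separately, a decision process with at most $k$ actions per state is described by $k$ matrices. Time-bounded reachability is the case where $u_0$ is the indicator of a set of absorbing states and all $f_q$ vanish.

Recall that the \emph{exponential time hypothesis} of Impagliazzo and Paturi \cite{IP} asserts that, for some $s>0$, satisfiability of 3-CNF formulas in $n$ variables cannot be decided in time $O(2^{sn})$. The second main result describes the complexity of the pricing problem.

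\begin{theorem}\label{complexity}\
\begin{enumerate}
\item[(i)] There is an algorithm that solves the pricing problem in time $\ep^{-1}L^{O(1)}$ and space $L^{O(1)}$.
\item[(ii)] The pricing problem is PSPACE-hard, even if $\QQ$ is elementary, $t=1$ and $u_0$ is the first unit vector $e_1$. Hence it can be solved in time $L^{O(1)}$ if and only if $\mathrm P=\mathrm{PSPACE}$.
\item[(iii)] For every $n\in\N$, there are an elementary $Q$-operator on $d=4n+12$ states and a state $i$ such that, for $k=0,\ldots,2^n-1$,
\[
(-1)^k\big((q^1-q^0)\SS(t)e_1\big)_i>0\quad\text{whenever }k2^{-n}<t<(k+1)2^{-n}.
\]
\item[(iv)] If the exponential time hypothesis holds, there is some $c>0$ such that no algorithm solves the pricing problem in time $\ep^{-c}L^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item[a)] For a $Q$-matrix, Theorem \ref{main}(i) gives $\|qe^{tq}\|\leq20d/t$. Up to a constant, this contains the theorem of Dmitriev and Dynkin \cite{DD} that confines the eigenvalues of $q$ to a sector depending only on $d$. Their observation that a polygon with few vertices cannot rotate inside itself without shrinking motivated our proof. The orders $d$ and $d^2$ in (i) and (ii) are optimal (Example \ref{ex:cycle}). We have not optimized the numerical constants.
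\item[b)] Estimates of order $1/t$ for nonlinear semigroups are known for subgradient flows, see Brezis \cite{Brezis}, and for generators that are homogeneous of a degree \emph{different from one}, see B\'enilan and Crandall \cite{BC}. Neither result covers convex $Q$-operators.
\item[c)] Theorem \ref{main}(i) is also a robustness statement. If all rates and penalties are multiplied by $\lambda>0$, the price bounds change by at most $10\,dR\,|\log\lambda|$, whatever the maturity.
\item[d)] The convergence of implicit Euler steps is due to Crandall and Liggett \cite{CL}, whose error bound for $n$ equal steps is of order $t\|\QQ u_0\|_\infty/\sqrt n$. In finance, the method is known as maturity randomization, cf.\ Carr \cite{Carr}. Equal steps do not give a polynomial algorithm (Example \ref{ex:uniform}).
\item[e)] By Theorem \ref{complexity}(iii), the finite number of switches in Miller's theorem can be exponential in $d$, although the chain is expected to jump less than once. So a method that locates all switches needs exponential time in the worst case.
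\item[f)] Kawamura \cite{Kawamura} proved PSPACE-completeness for Lipschitz ODEs whose right-hand side is given by a polynomial-time program. Such a right-hand side can have exponentially fine structure built in, whereas ours consists of two matrices and has to create this structure itself. We borrow his device of clearing a register by repeating a computation with the opposite sign. We also use the iterated tent map, as in Telgarsky \cite{Telgarsky}, and a variant of Smale's embedding of arbitrary dynamics into systems with sign constraints \cite{Smale}. In discrete time, Balaji et al.\ \cite{BKNPS} simulate $\{\max,+,-\}$-programs by decision processes. They show that finding an exactly optimal policy for a horizon given in binary is EXPTIME-complete; compare Corollary \ref{discrete}.
\end{enumerate}
\end{remark}

{\bf Structure of the paper.} Section \ref{sec:smooth} contains the proof of the two smoothing estimates. In Section \ref{sec:scheme}, we derive the error bound and the algorithm. The lower bounds are proved in Section \ref{sec:hard}, independently of the preceding sections. Section \ref{sec:examples} gives two examples and an application to discrete time.

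\section{Proof of Theorem \ref{main}(i) and (ii)}\label{sec:smooth}

Both estimates follow from the next lemma. Its hypothesis says that a part of the boundary of the convex hull of the $d$ points $(v_i,w_i)\in\R^2$ can only move inwards. A vertex with large $w_i$ has a large horizontal speed. As there are at most $d$ vertices, this forces the boundary to recede quickly.

\begin{lemma}\label{polygon}
Let $T>0$, $R\geq0$ and $v,w\in C^1([0,T];\R^d)$ with $0\leq v_i\leq R$ and $w_i\leq|v_i'|$ for all $i$. Assume that, for all $t\in(0,T)$ and $\mu\geq0$,
\begin{equation}\label{inward}
\mu v_i'(t)+w_i'(t)\leq0\quad\text{whenever}\quad\mu v_i(t)+w_i(t)=\max_j\big(\mu v_j(t)+w_j(t)\big).
\end{equation}
Then $w(T)\leq10\,dR/T$.
\end{lemma}

\begin{proof}
For $t\in[0,T]$ and $x\in[0,1]$, let
\[
g_i(t,x):=4d\,xt\,v_i(t)+t^2w_i(t)\quad\text{and}\quad g(t,x):=\max_ig_i(t,x).
\]
The function $g$ is Lipschitz continuous and $g(0,\cdot)=0$. With $M(t):=\max_iw_i(t)$, we have $g(t,x)\geq t^2M(t)$. Hence, by Fubini's theorem,
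\begin{equation}\label{fubini}
T^2M(T)\leq\int_0^1g(T,x)\dd x=\int_0^T\!\!\int_0^1\partial_tg(t,x)\dd x\dd t.
\end{equation}
Fix $t\in(0,T)$ such that $\partial_tg(t,x)$ exists for almost all $x$. Since the functions $g_i(t,\cdot)$ are affine, $[0,1]$ is a disjoint union of intervals $I_1,\ldots,I_d$, some possibly empty, with $g(t,\cdot)=g_i(t,\cdot)$ on $I_i$. For $x\in I_i$, the function $g(\cdot,x)-g_i(\cdot,x)$ has a minimum at $t$. Therefore, for almost all $x\in I_i$,
\[
\partial_tg(t,x)=4d\,x\,v_i(t)+2tw_i(t)-\ell_i(x),\quad\text{where }\ell_i(x):=-4d\,xt\,v_i'(t)-t^2w_i'(t).
\]
By \eqref{inward} with $\mu=4dx/t$, the affine function $\ell_i$ is nonnegative on $I_i$. Its slope has modulus $4d\,t\,|v_i'(t)|$, so that
\[
\int_{I_i}\ell_i(x)\dd x\geq2d\,t\,|v_i'(t)|\,|I_i|^2.
\]
If $I_i\neq\emptyset$, then $g_i(t,x)\geq t^2M(t)$ for some $x\in[0,1]$, and thus
\[
|v_i'(t)|\geq w_i(t)\geq M(t)-4dR/t.
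\]
Moreover, $\sum_i|I_i|^2\geq1/d$ by the Cauchy--Schwarz inequality. Altogether,
\[
\int_0^1\partial_tg(t,x)\dd x\leq2dR+2tM(t)-2t\big(M(t)-4dR/t\big)^+\leq10\,dR.
\]
Inserting this into \eqref{fubini} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
After adding a constant to $u_0$, we have $0\leq u(t)\leq R$ for all $t\geq0$. By \eqref{dual}, $(\QQ v)_i$ is nondecreasing in $v_j$ for $j\neq i$, and it does not change when a constant is added to $v$.

First assume that $\QQ$ is smooth. By the two properties just mentioned, the Jacobian $q(t):=D\QQ(u(t))$ is a $Q$-matrix. Convexity gives $0=\QQ0\geq\QQ u(t)-q(t)u(t)$. Differentiating \eqref{ode} twice and using convexity once more, we obtain
\begin{equation}\label{three}
u'\leq qu,\qquad u''=qu',\qquad u'''=qu''+D^2\QQ(u)[u',u']\geq qu''.
\end{equation}
For $\mu\geq0$, the functions $z:=\mu u\pm u'$ therefore satisfy $z'\leq qz$. By the positive maximum principle, \eqref{inward} holds for $(v,w)=(u,\pm u')$, and Lemma \ref{polygon} yields (i).

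Now fix $t>0$. On the interval $[t/2,t]$, let $v:=20\,dR/t-u'$ and $w:=v'=-u''$. By (i), $0\leq v\leq40\,dR/t$. By \eqref{three}, $z:=\mu v+w$ again satisfies $z'\leq qz$ for all $\mu\geq0$. Lemma \ref{polygon}, applied on this interval, gives
\[
-u''(t)\leq\frac{10\,d}{t/2}\cdot\frac{40\,dR}{t}=\frac{800\,d^2R}{t^2},
\]
which is (ii).

For general $\QQ$, choose a smooth probability density $\varphi$ on $\R^d$ with compact support, and let
\[
\QQ_\eta v:=\int_{\R^d}\big(\QQ(v+\eta y)-\QQ(\eta y)\big)\varphi(y)\dd y\quad\text{for }\eta>0.
\]
This map is smooth and convex, it vanishes on constants, and its Jacobians are $Q$-matrices. Since $\QQ_\eta v=\int_0^1D\QQ_\eta(sv)v\dd s$, it satisfies the positive maximum principle. So $\QQ_\eta$ is a convex $Q$-operator, and the corresponding solution $u_\eta$ with initial value $u_0$ satisfies (i) and (ii). Being convex, $\QQ$ is Lipschitz continuous on $[0,R]^d$, and $\QQ_\eta\to\QQ$ uniformly on this set as $\eta\searrow0$. By Gronwall's lemma, $u_\eta(t)\to u(t)$, and hence $\QQ_\eta u_\eta(t)\to\QQ u(t)$, for all $t\geq0$. Both assertions pass to the limit.
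\end{proof}

\section{Proof of Theorem \ref{main}(iii) and Theorem \ref{complexity}(i)}\label{sec:scheme}

An implicit Euler step is a discounted control problem. The following lemma is the classical linear programming description of such problems.

\begin{lemma}\label{resolvent}
For $\tau>0$, the map $I-\tau\QQ$ is a bijection of $\R^d$. Its inverse $J_\tau$ is monotone, nonexpansive and preserves constants. For $g\in\R^d$, the vector $J_\tau g$ is the unique minimizer of $\sum_iw_i$ subject to
\begin{equation}\label{lp}
w\geq g+\tau(qw+f_q)\quad\text{for all }q\in\PP.
\end{equation}
\end{lemma}

\begin{proof}
Let $F:=I-\tau\QQ$ and $v,w\in\R^d$. If $v-w$ is maximal at $i$, then $(\QQ v-\QQ w)_i\leq\sup_{q\in\PP}(q(v-w))_i\leq0$. Hence
\begin{equation}\label{comparison}
\max_i(v-w)_i\leq\max_i(Fv-Fw)_i,
\end{equation}
and, by symmetry, $\|v-w\|_\infty\leq\|Fv-Fw\|_\infty$. Thus the continuous map $F$ is injective and has closed range. By invariance of domain the range is open, so that $F$ is bijective. The stated properties of $J_\tau$ follow from \eqref{comparison} and the fact that $F$ preserves constants. Finally, \eqref{lp} means $Fw\geq g$. This holds for $w=J_\tau g$, and it implies $w\geq J_\tau g$.
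\end{proof}

Theorem \ref{main}(ii) bounds $u''$ only from below. Together with (i), however, it controls the total variation of $u'$, which is all that the Euler method requires.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $K:=800\,d^2R$. By parts (i) and (ii), the functions $p_i(s):=K/s-u_i'(s)$ are nonincreasing on $(0,\infty)$ and satisfy $0\leq p_i(s)\leq810\,d^2R/s$. Let $\rho(s):=K/s+\sum_ip_i(s)$. Then
\[
0\leq\rho(s)\leq\frac{2000\,d^3R}{s}\quad\text{and}\quad\|u'(r)-u'(s)\|_\infty\leq\rho(r)-\rho(s)\quad\text{for }0<r\leq s.
\]
Let $a>0$, $\tau:=a/n$ and $s_k:=a+k\tau$. Since $u(s_k)=J_\tau\big(u(s_k)-\tau u'(s_k)\big)$ and $J_\tau$ is nonexpansive,
\[
\|u(s_k)-J_\tau u(s_{k-1})\|_\infty\leq\int_{s_{k-1}}^{s_k}\|u'(r)-u'(s_k)\|_\infty\dd r\leq\tau\big(\rho(s_{k-1})-\rho(s_k)\big).
\]
Summing over $k=1,\ldots,n$ and using nonexpansiveness again, we find that
\[
\|u(2a)-J_{a/n}^nu(a)\|_\infty\leq\frac an\,\rho(a)\leq\frac{2000\,d^3R}{n}.
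\]
We apply this with $a=2^{-j}t$ for $j=m,m-1,\ldots,1$ and add the errors. It remains to note that $\|u(2^{-m}t)-u_0\|_\infty\leq2^{-m}t\|\QQ u_0\|_\infty$ by \eqref{speed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexity}(i)]
As $t\|\QQ u_0\|_\infty/\ep\leq2^{O(L)}$, we can choose $m=O(L)$ with $2^{-m}t\|\QQ u_0\|_\infty\leq\ep/3$. Let $n:=\lceil6000\,d^3m/\ep\rceil$, and choose $r=O(L)$ with $mn2^{-r}\leq\ep/3$. We carry out the $mn$ steps in Theorem \ref{main}(iii). After each step, we round the components down to multiples of $2^{-r}$. All iterates stay in $[0,1]^d$. Since the steps are nonexpansive, the rounding errors add up to at most $\ep/3$, and the total error is at most $\ep$.

By Lemma \ref{resolvent}, each step is a linear program of length $L^{O(1)}$, which can be solved in time $L^{O(1)}$ by Khachiyan's theorem \cite{Khachiyan}. There are $mn=\ep^{-1}L^{O(1)}$ steps. Between two steps, only the current vector and two counters have to be stored.
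\end{proof}

\section{Proof of Theorem \ref{complexity}(ii)--(iv)}\label{sec:hard}

We first introduce a class of triangular systems that elementary $Q$-operators can simulate. In this class we then build, one after the other, fast oscillations, logical gates and quantifiers.

\begin{definition}
Let $T,N\in\N$. A \emph{network} of size $N$ on $[0,T]$ is a list of functions $x_1,\ldots,x_N\colon[0,T]\to\R$ with $x_1=1$ and
\[
x_i(t)=\int_0^t\Big(\sum_{j<i}a_{ij}x_j(s)\Big)^+\dd s\quad\text{for }i=2,\ldots,N,
\]
where the coefficients $a_{ij}$ are rational. A rational linear combination of $x_1,\ldots,x_N$ is called a \emph{signal}.
\end{definition}

We always take $x_2(t)=t$. If $h$ is a signal, then $\int_0^th^+$ becomes a signal after appending one function to the network, and $\int_0^th=\int_0^th^+-\int_0^t(-h)^+$ after appending two.

\begin{lemma}\label{embedding}
Consider a network of size $N$ on $[0,T]$. Let $d:=N+1$, and let $\kappa\in(0,1]$ be rational with $4dT\kappa\sum_j|a_{ij}|\leq1$ for all $i$. Let $q^0$ be the $Q$-matrix with all off-diagonal entries equal to $\frac1{2d}$, and let $q^1:=q^0+b$, where
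\[
(bv)_i:=T\sum_{j<i}\kappa^{i-j}a_{ij}(v_j-v_d)\quad\text{for }i\leq N,\qquad(bv)_d:=0.
\]
Then $\QQ v:=\max\{q^0v,q^1v\}$ is elementary, and $u(t):=\SS(t)e_1$ satisfies
\begin{equation}\label{simulate}
u_i(t)-u_d(t)=e^{-t/2}\kappa^{i-1}x_i(Tt)\quad\text{for }t\in[0,1]\text{ and }i\leq N.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $b$ has vanishing diagonal and vanishing row sums, and its entries are at most $\frac1{4d}$ in modulus. So $q^1$ is a $Q$-matrix with positive off-diagonal entries, and $\|q^0\|=\|q^1\|=\frac{d-1}d$. We have $\QQ v=q^0v+(bv)^+$ and $(q^0v)_i-(q^0v)_d=-\frac12(v_i-v_d)$. Therefore the functions $y_i(t):=e^{t/2}\kappa^{1-i}(u_i(t)-u_d(t))$ satisfy $y_1=1$ and, for $2\leq i\leq N$,
\[
y_i'=T\Big(\sum_{j<i}a_{ij}y_j\Big)^+,\qquad y_i(0)=0.
\]
By induction on $i$, $y_i(t)=x_i(Tt)$.
\end{proof}

For $p\geq2$, let $\Delta_p$ be the $4p$-periodic triangular wave with $\Delta_p(t)=p-|t-p|$ on $[-p,3p]$. It is odd, and $|\Delta_p(t)|=\dist(t,2p\Z)$. We round off its corners by setting
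\[
w_p(t):=\frac12\int_{t-1}^{t+1}\Delta_p(s)\dd s.
\]
If $|\Delta_p(t)|\leq p-1$, then $w_p(t)=\Delta_p(t)$. Otherwise, $t$ has distance $r<1$ from a corner, $w_p(t)$ has the sign of $\Delta_p(t)$, and $|w_p(t)|=p-\frac12(1+r^2)\geq p-1$. Consequently,
\begin{equation}\label{corners}
G(w_p)=G(\Delta_p)\quad\text{if $G$ is constant on $(-\infty,1-p]$ and on $[p-1,\infty)$.}
\end{equation}
This allows us to double the frequency exactly, although every nonlinear operation in a network is followed by an integration.

\begin{lemma}\label{waves}
Let $T=2^k$ with $k\in\N$. There is a network of size $4k+2$ on $[0,T]$, with integer coefficients of modulus at most $T+1$, in which $w_2,w_4,w_8,\ldots,w_{2T}$ are signals.
\end{lemma}

\begin{proof}
On $[0,T]$, we have $w_{2T}(t)=t=x_2(t)$. For $p\geq2$, let
\begin{align*}
G_p(y)&:=\max\big\{-1,\min\{1,p-|y|\}\big\}\\
&\phantom{:}=-1+(y+p+1)^+-(y+p-1)^+-(y-p+1)^++(y-p-1)^+.
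\end{align*}
For $t\in[0,2p]$,
\[
w_p'(t)=\tfrac12\big(|t-1-p|-|t+1-p|\big)=G_p(t).
\]
As $w_p'$ is even and $4p$-periodic, it follows that $w_p'=G_p(\Delta_{2p})$. Since $p+1\leq2p-1$, we may apply \eqref{corners} with $2p$ in place of $p$. Together with $w_p(0)=0$, this gives
\[
w_p(t)=\int_0^tG_p\big(w_{2p}(s)\big)\dd s.
\]
So $w_p$ is obtained from $w_{2p}$ by appending four functions. We do this for $p=T,T/2,\ldots,2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexity}(iii)]
Take the network from Lemma \ref{waves} with $T=2^{n+2}$, and append $x_N(t):=\int_0^tw_2^+$. Then $N=4n+11$. For the operator from Lemma \ref{embedding}, \eqref{simulate} gives
\[
\big((q^1-q^0)u(t)\big)_N=T\kappa^{N-1}e^{-t/2}w_2(Tt).
\]
The assertion follows, since $w_2$ has the sign $(-1)^k$ on $(4k,4k+4)$.
\end{proof}

For the gates, we divide time into \emph{slots} $[64k,64k+64]$ with $k\in\N_0$. Within a slot, we use the nested windows
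\[
I_1:=[1,31],\qquad I_2:=[5,27],\qquad I_3:=[9,23],\qquad I_4:=[13,19].
\]

\begin{lemma}\label{gate}
For $l=1,2,3$, there is a $64$-periodic function $\Phi_l\colon[0,\infty)\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] $\Phi_l=1$ on $I_{l+1}$, $\Phi_l=0$ on $[0,64]\setminus I_l$, and $\int_0^{64}\Phi_3(t)\dd t=10$.
\item[(ii)] Let $T$ be a multiple of $64$, and let $w_{16}$ and $h$ be signals of a network on $[0,T]$. Assume that, for each slot $k$ in $[0,T]$, either $h\geq1$ on $64k+I_l$ or $h\leq-1$ on $64k+I_l$. Put $\sigma_k:=1$ in the first case and $\sigma_k:=0$ in the second. Then the function $\Gamma_l[h]$, which equals $\sigma_k\Phi_l$ on slot $k$, is a signal after appending six functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
\psi(y):=\tfrac12y^+-(y-1)^++(y-3)^+-\tfrac12(y-4)^+\quad\text{and}\quad\Psi(y):=\int_{-\infty}^y\psi(z)\dd z.
\]
The function $\Psi$ vanishes outside $[0,4]$, is symmetric about $2$, takes values in $[0,\frac12]$ and has integral $1$. With $c_l:=4l-3$, let
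\[
\phi_l(t):=\int_0^t\psi\big(w_{16}(s)-c_l\big)\dd s\quad\text{and}\quad\Phi_l(t):=\int_0^t\phi_l(s)\dd s.
\]
Then $\phi_l$ is a signal after appending four functions. By \eqref{corners}, we may replace $w_{16}$ by $\Delta_{16}$ in its definition. We find that $\phi_l$ is $64$-periodic with
\[
\phi_l(t)=\Psi(t-c_l)-\Psi(32-t-c_l)\quad\text{for }t\in[0,64].
\]
Since $I_l=[c_l,32-c_l]$, the function $\Phi_l$ rises from $0$ to $1$ on the first four units of $I_l$ and falls back to $0$ on the last four. By the symmetry of $\Psi$, each of these two ramps has integral $2$. This proves (i).

As $|\phi_l|\leq1$ and $\phi_l$ vanishes outside the windows $64k+I_l$, we have $h^+-(h-\phi_l)^+=\sigma_k\phi_l$ on slot $k$. Hence
\[
\Gamma_l[h](t)=\int_0^th(s)^+\dd s-\int_0^t\big(h(s)-\phi_l(s)\big)^+\dd s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexity}(ii)]
By Stockmeyer and Meyer \cite{SM}, it is PSPACE-complete to decide the truth of a formula
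\[
\mathsf Q_ny_n\cdots\mathsf Q_1y_1\;F_0(y_1,\ldots,y_n),
\]
where $\mathsf Q_j\in\{\exists,\forall\}$ and $F_0$ is a conjunction of $m\geq2$ clauses. We identify truth values with $0$ and $1$. Let $F_j(y_{j+1},\ldots,y_n)$ be the truth value of $\mathsf Q_jy_j\,F_{j-1}(y_j,\ldots,y_n)$. Put $\theta_0:=m$ and, for $j\geq1$, $\theta_j:=1$ if $\mathsf Q_j=\exists$ and $\theta_j:=2$ if $\mathsf Q_j=\forall$. Then
\begin{equation}\label{quantifier}
F_j=1\quad\Longleftrightarrow\quad F_{j-1}(0,\cdot)+F_{j-1}(1,\cdot)\geq\theta_j.
\end{equation}
We start with the network from Lemma \ref{waves} for $T:=2^{3n+4}$, so that $[0,T]$ consists of $2\cdot8^{n-1}$ slots. We write the number of a slot in base eight, $k=\sum_{j=1}^nk_j8^{j-1}$, and associate with it the assignment $y_j(k):=k_j\bmod2$.

\emph{Step 1: Digits and clauses.} Let $0\leq r<3n$ and $p:=2^{r+5}$. On $64k+I_1$, we have $w_p\geq1$ if the binary digit of $k$ with weight $2^r$ is $0$, and $w_p\leq-1$ if it is $1$. So the signal $B_r:=\Gamma_1[-w_p]$ equals this digit on $64k+I_2$. In particular, $B_{3j-3}=y_j(k)$ there.

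For a clause $C$, let $h_C$ be the sum of its literals, with $y_j$ replaced by $B_{3j-3}$ and $\neg y_j$ by $1-B_{3j-3}$. Then
\[
Z_0:=\sum_C\Gamma_2[2h_C-1]
\]
is a signal with values in $[0,m]$. On $64k+I_3$, it equals the number of clauses satisfied by $y(k)$.

\emph{Step 2: Quantifiers.} We construct signals $Z_j$ with values in $[0,m]$ and the following property.
\begin{itemize}
\item[$(*_j)$] If $k_1=\dots=k_j=2$, then $Z_j$ is a constant integer on $64k+I_3$. This integer is at least $\theta_j$ if and only if $F_j(y_{j+1}(k),\ldots,y_n(k))=1$.
\end{itemize}
Step 1 gives $(*_0)$. Let $1\leq j\leq n$, and assume that $Z_{j-1}$ has been constructed. Among the slots with $k_1=\dots=k_{j-1}=2$, we call those with $k_j\in\{0,1\}$ \emph{adding} and those with $k_j\in\{4,5\}$ \emph{subtracting}. Being adding amounts to prescribing certain binary digits of $k$. A suitable sum $V^{\rm a}$ of signals $B_r$ and $1-B_r$ counts, on $64k+I_3$, how many of these digits are wrong. We define $V^{\rm s}$ in the same way for subtracting slots, and set
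\[
h^{\rm a}:=2(Z_{j-1}-\theta_{j-1})+1-2mV^{\rm a},\qquad h^{\rm s}:=2(Z_{j-1}-\theta_{j-1})+1-2mV^{\rm s}.
\]
If slot $k$ is not adding, then $h^{\rm a}\leq2(m-1)+1-2m=-1$ on $64k+I_3$. If it is adding, then, by $(*_{j-1})$, $h^{\rm a}$ is a constant odd integer on $64k+I_3$, which is positive if and only if $F_{j-1}(y_j(k),\ldots,y_n(k))=1$. The same holds for $h^{\rm s}$ and subtracting slots. By Lemma \ref{gate}, we obtain a signal
\[
Z_j(t):=\frac1{10}\int_0^t\big(\Gamma_3[h^{\rm a}](s)-\Gamma_3[h^{\rm s}](s)\big)\dd s.
\]
Consider a block of consecutive slots with common digits $k_{j+1},\ldots,k_n$, and let $\bar y$ be the corresponding assignment of $y_{j+1},\ldots,y_n$. Within this block, $Z_j$ can change only during four slots, which have $k_j=0,1,4,5$. It changes monotonically in each of them, by the amounts
\[
+F_{j-1}(0,\bar y),\qquad+F_{j-1}(1,\bar y),\qquad-F_{j-1}(0,\bar y),\qquad-F_{j-1}(1,\bar y),
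\]
in this order. Thus $Z_j$ vanishes at the beginning of each block, stays in $[0,2]$, and equals $F_{j-1}(0,\bar y)+F_{j-1}(1,\bar y)$ on all slots with $k_j=2$. By \eqref{quantifier}, this proves $(*_j)$. For $j=n$, exactly the two adding slots lie in $[0,T]$, and so
\[
Z_n(T)=F_{n-1}(0)+F_{n-1}(1)\in\{0,1,2\}.
\]
The formula is true if and only if $Z_n(T)\geq\theta_n$.

\emph{Step 3: The instance.} The network has size $N=O(n+m)$, and its coefficients can be written down in polynomial time. Hence we can choose $\kappa$ in Lemma \ref{embedding} as a power of $\frac12$ of polynomial length, and compute $q^0$ and $q^1$ in polynomial time. Let $t:=1$, $u_0:=e_1$ and $\ep:=\kappa^N/20$, which also has polynomial length. The signal $Z_n$ is one tenth of a difference of two functions of the network. By \eqref{simulate}, any solution of this instance therefore determines $e^{-1/2}Z_n(T)$ up to an error of at most $2\ep\kappa^{-N}=\frac1{10}$. This determines $Z_n(T)$ and decides the formula.

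It follows that a polynomial algorithm would imply $\mathrm P=\mathrm{PSPACE}$. The converse holds because the algorithm in part (i) uses polynomial space and has an output of polynomial length.
\end{proof}

In the construction above, every integration of a fast oscillation costs a factor comparable to its frequency. For the last part of the theorem we avoid this loss by using large rates.

\begin{proof}[Proof of Theorem \ref{complexity}(iv)]
Consider a 3-CNF formula in $y_1,\ldots,y_n$ with $m=O(n^3)$ clauses.

\emph{Step 1: A circuit.} For $t\in[0,1]$, let
\[
\xi_1(t):=4(1-e^{-t})-1\quad\text{and}\quad\xi_{j+1}:=2\xi_j^++2(-\xi_j)^+-1.
\]
For a clause $C$, let $h_C$ be the sum of its literals, with $y_j$ replaced by $\xi_j^+$ and $\neg y_j$ by $(-\xi_j)^+$. Put
\[
z:=\Big(1-\sum_C(1-2^nh_C)^+\Big)^+.
\]
Suppose that the formula is unsatisfiable. For each $t$, the assignment with $y_j=1$ exactly if $\xi_j(t)>0$ then violates some clause $C$, and $h_C(t)=0$. So $z=0$ on $[0,1]$.

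Suppose instead that $y$ is a satisfying assignment. Define $\eta_{n+1}:=0$ and $\eta_j:=(2y_j-1)(1+\eta_{j+1})/2$ for $j=n,\ldots,1$. Each of $\eta_1,\ldots,\eta_n$ is a nonzero multiple of $2^{-n}$ in $(-1,1)$, and $\eta_j$ has the sign $2y_j-1$. There is some $t_*\in(0,\log2)$ with $\xi_1(t_*)=\eta_1$. Then $\xi_j(t_*)=\eta_j$ for all $j$, and $z(t_*)=1$.

List the functions $z_1:=1$, $z_2:=1-e^{-t}$ and all positive parts occurring above as $z_1,\ldots,z_N=z$. Then $z_i=(\sum_{j<i}a_{ij}z_j)^+$ for $i\geq3$, with integers $a_{ij}$. We define weights by $W_1=W_2:=1$ and $W_i:=\sum_{j<i}|a_{ij}|W_j$. The weight of $(\pm\xi_j)^+$ is at most $5^j$, and hence $W:=W_N\leq5m10^n$.

\emph{Step 2: Removing the signs.} We use the states $(i,+)$ and $(i,-)$ for $i=1,\ldots,N+1$. For $3\leq i\leq N$, consider the convex combinations
\[
A_i(v):=\sum_{j\colon a_{ij}\neq0}\frac{|a_{ij}|W_j}{W_i}\,v_{(j,\sgn a_{ij})},\qquad B_i(v):=\sum_{j\colon a_{ij}\neq0}\frac{|a_{ij}|W_j}{W_i}\,v_{(j,-\sgn a_{ij})}.
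\]
Let $U_{(i,+)}:=z_i$ and $U_{(i,-)}:=0$ for $i=1,2$, and, recursively for $3\leq i\leq N$,
\[
U_{(i,+)}:=\max\{A_i(U),B_i(U)\},\qquad U_{(i,-)}:=B_i(U).
\]
By induction, these functions are $1$-Lipschitz with values in $[0,1]$, the numbers $W_iU_{(i,\pm)}(0)$ are integers, and $U_{(i,+)}-U_{(i,-)}=z_i/W_i$. In particular, $z/W$ is $2$-Lipschitz. The number
\[
D:=\int_0^1e^{t-1}\frac{z(t)}W\dd t
\]
vanishes if the formula is unsatisfiable. Otherwise, integration over $[t_*,t_*+\frac1{2W}]$ shows that $D\geq\frac1{4eW^2}\geq\frac1{12W^2}$.

\emph{Step 3: The instance.} Let $\ep:=\frac1{100W^2}$ and $\Lambda:=N/\ep$. The states $(1,\pm)$ and $(2,-)$ are absorbing. The state $(2,+)$ jumps to $(1,+)$ at rate $1$, and $(N+1,\pm)$ jumps to $(N,\pm)$ at rate $1$. For $3\leq i\leq N$, let
\[
(\QQ v)_{(i,+)}:=\Lambda\big(\max\{A_i(v),B_i(v)\}-v_{(i,+)}\big),\qquad(\QQ v)_{(i,-)}:=\Lambda\big(B_i(v)-v_{(i,-)}\big).
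\]
Then $\QQ$ is the maximum of two rational $Q$-matrices. Let $u$ solve \eqref{ode} with initial values $U_{(i,\pm)}(0)$ for $i\leq N$ and $0$ in the states $(N+1,\pm)$. This instance, with maturity $1$, has length $n^{O(1)}$ and can be computed in time $n^{O(1)}$.

For $i\leq N$, let $\delta_i$ be the maximum of $|u_{(i,\pm)}-U_{(i,\pm)}|$ over $[0,1]$ and both signs. Then $\delta_1=\delta_2=0$. For $i\geq3$, the difference $g:=u_{(i,\pm)}-U_{(i,\pm)}$ satisfies $g(0)=0$ and
\[
|g'+\Lambda g|\leq\Lambda\max_{j<i}\delta_j+1\quad\text{almost everywhere.}
\]
Hence $\delta_i\leq\max_{j<i}\delta_j+1/\Lambda$, and $\delta_N\leq\ep$. Consequently,
\[
u_{(N+1,+)}(1)-u_{(N+1,-)}(1)=\int_0^1e^{t-1}\big(u_{(N,+)}(t)-u_{(N,-)}(t)\big)\dd t
\]
differs from $D$ by at most $2\ep$. A solution of the instance thus determines $D$ up to $4\ep<\frac1{24W^2}$, which decides satisfiability. An algorithm with running time $\ep^{-c}L^{O(1)}$ would do so in time $100^{cn}n^{O(1)}$. For small $c>0$, this contradicts the exponential time hypothesis.
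\end{proof}

\section{Examples and price bounds in discrete time}\label{sec:examples}

The first example shows that the dependence on $d$ in the smoothing estimates cannot be improved, even without model uncertainty.

\begin{example}\label{ex:cycle}
Let $d\geq3$, $(\QQ v)_j:=v_{j+1}-v_j$ with indices modulo $d$, and $u_{0,j}:=\cos(2\pi j/d)$, so that $R\leq2$. With $\omega:=e^{2\pi\mathrm i/d}$ and $\zeta:=\omega-1$, the solution is $u_j(t)=\operatorname{Re}(e^{\zeta t}\omega^j)$. We have $|\zeta|=2\sin(\pi/d)$ and $\operatorname{Re}\zeta=-2\sin^2(\pi/d)$. At $t=1/|\operatorname{Re}\zeta|$, the derivatives of order $k=1,2$ therefore satisfy
\[
t^k\max_j\big(-u_j^{(k)}(t)\big)\geq\frac{\cos(\pi/d)}{e\,\sin^k(\pi/d)}\geq\frac1{2e}\Big(\frac d\pi\Big)^k.
\]
\end{example}

The second example explains the graded steps in Theorem \ref{main}(iii). Under model uncertainty, a very short transient can affect the price bound at all later times.

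\begin{example}\label{ex:uniform}
Let $d=4$, $\Lambda\geq1$, $u_0:=e_3$ and
\[
\QQ v:=\Lambda\big((v_2-v_1)^+,\;v_3-v_2,\;v_4-v_3,\;0\big)^T.
\]
Then $u_2(t)=\Lambda te^{-\Lambda t}$, and $u_1$ is nondecreasing. So $u_1(1)\geq u_1(1/\Lambda)$, which is a positive number independent of $\Lambda$. On the other hand, $\|J_\tau u_0\|_\infty=(1+\Lambda\tau)^{-1}$, and hence $\|J_{1/n}^nu_0\|_\infty\leq n/\Lambda$. With equal steps, a fixed small accuracy thus requires a number of steps proportional to $\Lambda$. The graded scheme achieves it with $O((1+\log\Lambda)^2)$ steps.
\end{example}

We finally turn to discrete time. Let $\EE v=\max_p(pv+f_p)$, where $p$ runs through a finite set of stochastic matrices, $f_p\leq0$, and $f_p=0$ for some $p$. The condition $\EE u_0\geq u_0$ below holds, for instance, if $u_0$ is the indicator of a set of absorbing states. If, in addition, all $f_p$ vanish, then $\EE^ku_0$ is the maximal probability of reaching this set within $k$ steps in a Markov decision process.

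\begin{corollary}\label{discrete}
Let $u_0\in[0,1]^d$ with $\EE u_0\geq u_0$, and let $\SS$ be the semigroup of the convex $Q$-operator $\EE-I$. Then
\begin{equation}\label{poisson}
\|\EE^ku_0-\SS(k)u_0\|_\infty\leq22\,d\,k^{-1/3}\quad\text{for all }k\in\N.
\end{equation}
For rational data and $k$ given in binary, $\EE^ku_0$ can be computed up to an error $\ep$ in time polynomial in $1/\ep$ and the length of the input.
\end{corollary}

\begin{proof}
The map $\EE$ is monotone and commutes with the addition of constants, and $u(t):=\SS(t)u_0$ satisfies
\[
u(t)=e^{-t}u_0+\int_0^te^{s-t}\EE u(s)\dd s.
\]
The Picard iterates for this equation, started at $u_0$, are all at least $u_0$. So $u(t)\geq u_0$. Let $N_t$ be Poisson distributed with mean $t$. We claim that
\[
-\P(N_t<k)\leq u(t)-\EE^ku_0\leq\P(N_t\geq k)\quad\text{for all }t\geq0\text{ and }k\in\N_0.
\]
This is clear for $k=0$. The induction step follows from $-1\leq u_0-\EE^ku_0\leq0$, the identity
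\[
u(t)-\EE^ku_0=e^{-t}(u_0-\EE^ku_0)+\int_0^te^{s-t}\big(\EE u(s)-\EE\EE^{k-1}u_0\big)\dd s,
\]
and $\int_0^te^{s-t}\,\P(N_s\geq k-1)\dd s=\P(N_t\geq k)$.

For $k<8$, \eqref{poisson} is trivial. For $k\geq8$, let $t_\pm:=k\pm k^{2/3}\in[k/2,2k]$. By the claim and Chebyshev's inequality,
\[
u(t_-)-2k^{-1/3}\leq\EE^ku_0\leq u(t_+)+2k^{-1/3}.
\]
Theorem \ref{main}(i) gives $\|u(t_\pm)-u(k)\|_\infty\leq20\,d\,k^{-1/3}$, and \eqref{poisson} follows. If $k\leq(44d/\ep)^3$, we compute $\EE^ku_0$ by iteration. Otherwise, we compute $\SS(k)u_0$ up to $\ep/2$ by Theorem \ref{complexity}(i).
\end{proof}

\end{document}
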